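\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title{Inverting Cyclic Resultants in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Q[x]$ have degree at most $d$ and vanish at no root of unity. Its \emph{cyclic resultants} are the numbers
\[ r_m=\Res(f,x^m-1). \]
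We show that every such $f$ can be reconstructed in polynomial time, up to the known unavoidable ambiguity, from $O(d(\log\log d)^3)$ of the numbers $|r_m|$. The indices are chosen at random, independently of $f$, and their number is optimal up to a factor $(\log d)^{1+o(1)}$. A deterministic version reads the first $d^{O(1)}$ resultants. For an irreducible integer polynomial, $2d+2$ resultants suffice, the last one chosen adaptively, and $d+2$ suffice if the polynomial is also reciprocal. The proofs rest on two general results. The first finds an algebraic number of large height from a few norms, without knowledge of its field. The second reads the multiplicity of a root from greatest common divisors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero polynomial $f(x)=a\prod_i(x-\alpha_i)\in\Q[x]$ of degree at most $d$. Its \emph{cyclic resultants} are the rational numbers
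\begin{equation}\label{def}
r_m=r_m(f)=\Res(f,x^m-1)=a^m\prod_i(\alpha_i^m-1),\qquad m\ge1.
\end{equation}
They are all nonzero exactly when no $\alpha_i$ is a root of unity, and we then call $f$ \emph{cyclotomic-free}.

These numbers can often be observed when $f$ cannot. If $f$ is the characteristic polynomial of an ergodic endomorphism of $\R^d/\Z^d$, then $|r_m|$ is the number of fixed points of the $m$-th iterate \cite{EW}. If $f$ is the Alexander polynomial of a knot, then a nonzero $|r_m|$ is the order of the first homology of the $m$-fold cyclic branched cover \cite{Fox}. If $f$ is the Weil polynomial of an abelian variety over $\mathbb F_q$, then $|r_m|$ counts the points over $\mathbb F_{q^m}$. In each case one wants to recover $f$, quickly and from few observations.

There is one obstruction. Since $r_m^2=\prod_{\zeta^m=1}f(\zeta)f(1/\zeta)$, the numbers $|r_m|$ depend only on the Laurent polynomial $f(x)f(1/x)$. This product records $f$ up to sign, a power of $x$, and the replacement of factors $u$ by their \emph{reversals} $u^*(x)=x^{\deg u}u(1/x)$. If $f$ is \emph{reciprocal}, meaning $f=f^*$, only the sign is lost.

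Fried \cite{Fried}, for reciprocal polynomials, and Hillar \cite{Hillar}, in general, showed that the infinite sequence has no further ambiguity. Hillar and Levine \cite{HL} showed that $2^{d+1}$ terms determine a generic monic polynomial, and they singled out reconstruction as an apparently hard problem. The inversion procedure in \cite{Hillar} relies on this exponential bound. The lack of an effective, algorithmic form of Fried's theorem is also discussed by Kedlaya \cite[\S9]{Ked}. Our main result solves the reconstruction problem over $\Q$, with no genericity assumption.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $d\ge16$, and let $f\in\Q[x]$ be cyclotomic-free of degree at most $d$.
\begin{enumerate}
\item A randomized algorithm, given only $d$, chooses a set $I\subset\{1,\dots,d^C\}$ of size $O(d(\log\log d)^3)$. From the numbers $|r_m|$, $m\in I$, it computes $f(x)f(1/x)$ in polynomial time with probability at least $1-1/d$.
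\item A deterministic algorithm computes $f(x)f(1/x)$ in polynomial time from $|r_1|,\dots,|r_{d^C}|$.
\end{enumerate}
\end{theorem}

Here the time is polynomial in $d$ and the bit length of the numbers read, and hence in $d$ and the bit length of $f$. Thus a cyclotomic-free Alexander polynomial can be computed in polynomial time from the homology orders of almost linearly many covers. Likewise, almost linearly many periodic point counts give the eigenvalues of an ergodic toral endomorphism up to inversion.

\begin{example}\label{lower}
The size of $I$ is nearly optimal. For a prime $q\le d$, both $x-2$ and $x^q-2$ have $|r_m|=2^m-1$ whenever $q\nmid m$. So for any algorithm as in part (1), the set $I$ contains a multiple of $q$ with probability at least $1-2/d$. The expected value of $\sum_{m\in I}\log m$ is therefore $\gg\sum_{q\le d}\log q\gg d$. Consequently $\gg d/\log d$ indices of polynomial size are needed.
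\end{example}

For generic polynomials the following sharper counts have been proposed; see \cite{Hillar,HL,Ked}.

\begin{conjecture}[Sturmfels--Zworski, Hillar--Levine]\label{conj}
The numbers $r_1,\dots,r_{d+1}$ determine a generic monic polynomial of degree $d$. For generic monic reciprocal polynomials of even degree $d$, the numbers $r_1,\dots,r_{d/2+1}$ are enough.
\end{conjecture}

The efficient algorithms known to us concern Weil polynomials. In degree $2g$, Kedlaya \cite{Ked} uses $\max(18,2g)$ resultants, and Chidambaram and Keller \cite{CK} use $g$ of them when $q$ is large. Both expand $\log|r_m|$ in a series that converges quickly because all roots are far from the unit circle. Our second theorem comes within a factor of two of the counts in Conjecture~\ref{conj}, wherever the roots lie. Write $M(f)=|a|\prod_i\max(1,|\alpha_i|)$ for the Mahler measure.

\begin{theorem}\label{irred}
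There is an absolute constant $C$ with the following property. Let $f\in\Z[x]$ be irreducible of degree $d\ge2$, and let $k\ge1$ be an integer with
\[ k\log M(f)\ge Cd^2\log d. \]
Put $N=2d+1$, or $N=d+1$ if $f$ is known to be reciprocal. From $d$, $k$ and $|r_k|,|r_{2k}|,\dots,|r_{Nk}|$ one can compute a list of $O(kd^2)$ polynomials containing $f$, and a prime $p\le(kd)^C$ such that $|r_p|$ identifies $f$ in the list up to sign and reversal. The algorithm is deterministic, and its running time is polynomial in $d$, $k$ and the input length.
\end{theorem}

For each $d$, the value $k=1$ is allowed for all but finitely many $f$. By Dobrowolski's bound (\ref{dob}), a single value $k=O(d^2\log^4d)$ serves for every noncyclotomic $f$. We do not prove Conjecture~\ref{conj}: our methods are arithmetic, and they use the rationality of the coefficients throughout.

The algorithms first produce candidates for a root and then test them. Each step comes from a general result. For the first, let $P_1,\dots,P_N\in\Z[x]$ be monic and nonconstant with squarefree product, where $N\ge2$, and let $\Theta$ be the set of all their roots. For a prime $\ell$, let $\delta_\ell$ be the least $\ell$-adic distance between distinct elements of $\Theta$. Given an integer $\rho\ge2$, call the family \emph{$\rho$-separated} if
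\[ |\theta|\le\rho,\qquad|\theta-\theta'|\ge1/\rho,\qquad\prod_\ell\delta_\ell\ge1/\rho \]
for all distinct $\theta,\theta'\in\Theta\subset\C$. Let $h$ denote the absolute logarithmic Weil height.

\begin{theorem}\label{lattice}
There is an absolute constant $C_0$ with the following property. Let $P_1,\dots,P_N$ be $\rho$-separated of degrees at most $e$. Let $f\in\Z[x]$ have degree less than $N$, and suppose that the integers $R_m=|\Res(f,P_m)|$ are nonzero. From $\rho$, the $P_m$ and the $R_m$, one can compute in deterministic polynomial time a nonzero $Q\in\Z[x]$, of degree less than $50N^2e$, that vanishes at every root $\alpha$ of $f$ with
\begin{equation}\label{threshold}
(N-\tfrac12)\,h(\alpha)\ge2\log M(f)+C_0N\log\rho .
\end{equation}
\end{theorem}

The proof follows the pattern of Coppersmith's method \cite{Cop} and of list decoding for Reed--Solomon and Chinese remainder codes \cite{GS,GRS}: one finds a small polynomial in a product of powers of ideals. Cohn and Heninger \cite{CH} carry this out in a given number field. Here the field $\Q(\alpha)$ is itself unknown, and only norms are given.

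Example~\ref{lower} shows that a false candidate can reproduce most of the resultants exactly, so the test needs some care. Let $\PP_T$ be the set of primes in $(T/2,T]$, and put
\[ L=C_1\,d\,\lceil\log_2\log_2d\rceil^3, \]
where $C_1$ is a sufficiently large absolute integer.

\begin{theorem}\label{test}
Let $d\ge16$ and $T\ge4d^4$. Let $f\in\Z[x]$ be primitive and cyclotomic-free of degree at most $d$, with $f(0)\ne0$. Let $\beta\ne0$ be an algebraic number of degree at most $d$, not a root of unity, such that $h(\alpha_i)\le2h(\beta)$ for all $i$. There is a deterministic algorithm which, for all but $d^{O(1)}\sqrt T$ primes $p\in\PP_T$, computes
\[ n_\beta=\#\{i:\alpha_i=\beta\text{ or }\alpha_i=1/\beta\} \]
from $d$, $p$, the minimal polynomial of $\beta$, and $|r_p|,|r_{2p}|,\dots,|r_{Lp}|$. Its running time is polynomial in $d$, $p$ and the input length.
\end{theorem}

This is related to the support problem \cite{CS} and to the bound of Bugeaud, Corvaja and Zannier \cite{BCZ} for $\gcd(a^n-1,b^n-1)$. We need such a bound only on average over $n$, and there an elementary argument gives one that is effective and uniform.

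Section~2 recalls the facts we need about heights and proves Theorem~\ref{lattice}. Section~3 estimates common divisors and proves Theorem~\ref{test}. Theorems~\ref{main} and~\ref{irred} are deduced in Section~4. Section~5 supplies two numerical subroutines and an example.

\section{Heights and Lattices}

All implied constants are absolute and effective. We work in a number field $F$ containing the numbers under discussion. For a place $v$ of $F$, let $|\cdot|_v$ extend the usual or the $\ell$-adic absolute value of $\Q$, and put
\[ w_v=[F_v:\Q_v]/[F:\Q],\qquad\lambda_v(y)=\log^+(1/|y|_v). \]
The weights $w_v$ above each place of $\Q$ sum to $1$. For $y\ne0$ the product formula $\sum_vw_v\log|y|_v=0$ gives
\[ h(y)=\sum_vw_v\log^+|y|_v=\sum_vw_v\lambda_v(y). \]
We have $h(y^n)=|n|h(y)$ and $h(yz)\le h(y)+h(z)$. If $\eta$ is a root of unity, then $h(\eta y)=h(y)$ and $|h(y-\eta)-h(y)|\le\log2$. For primitive $f\in\Z[x]$, Gauss's lemma says that $|a|_v\prod_i\max(1,|\alpha_i|_v)=1$ at each finite place. Hence, for such $f$,
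\begin{equation}\label{gauss}
\log M(f)=\sum_ih(\alpha_i),\qquad
\lambda_v(r_m)=\sum_i\lambda_v(\alpha_i^m-1)\quad(v\nmid\infty).
\end{equation}
It also follows that $f_k=a^k\prod_i(x-\alpha_i^k)$ is a primitive integer polynomial. Note that $r_m(f_k)=r_{km}(f)$. A reference for these facts on heights is \cite[Chapter 1]{BG}.

Dobrowolski's theorem \cite{Dob} implies that if $y\ne0$ has degree at most $n$ and is not a root of unity, then
\begin{equation}\label{dob}
h(y)\gg n^{-1}(\log2n)^{-3}\gg n^{-3/2}.
\end{equation}

We use four deterministic polynomial-time algorithms. One can find a basis of a sublattice of $\Z^n$ defined by congruences \cite{KB}. One can find a nonzero vector within a factor $2^{n/2}$ of the shortest in a rational lattice of rank $n$, and one can factor in $\Q[x]$ \cite{LLL}. Finally, one can write given positive integers as products of powers of pairwise coprime integers \cite{BDS}.

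\begin{proof}[Proof of Theorem~\ref{lattice}]
Write $M=M(f)$ and $e_m=\deg P_m$.

\emph{Step 1: estimating $M$.} For $\theta\in\Theta$ we have $|\theta-\alpha_i|\le2\rho\max(1,|\alpha_i|)$. Thus, for every complex root $\alpha$ of $f$,
\begin{equation}\label{fupper}
|f(\theta)|\le(2\rho)^NM\min(1,|\theta-\alpha|).
\end{equation}
Each root of $f$ is at distance less than $1/(2\rho)$ from at most one element of $\Theta$. Since $\deg f<N$, some $P_m$ has all its roots $\theta$ at distance at least $1/(2\rho)$ from all the $\alpha_i$. For these roots $|\theta-\alpha_i|\ge\max(1,|\alpha_i|)/(4\rho^2)$, so $R_m^{1/e_m}\ge(4\rho^2)^{-N}M$. Therefore the computable integer
\[ A=(8\rho^3)^N\max_m\lceil R_m^{1/e_m}\rceil \]
satisfies
\begin{equation}\label{Abounds}
A^{e_m}\ge R_m,\qquad A\ge(2\rho)^NM,\qquad\log A\le\log M+O(N\log\rho).
\end{equation}

\emph{Step 2: the lattice.} Put
\[ s=100Ne,\qquad s_m=\lceil s/e_m\rceil,\qquad D=Ns/2,\qquad S=\sum_me_ms_m, \]
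so that $2D\le S\le4D$. For $Q\in\Z[x]$ let $Q^{[i]}=Q^{(i)}/i!$, and let $Q_{m,i}$ be the remainder of $Q^{[i]}$ on division by $P_m$. Let $\Lambda$ be the lattice of all $Q\in\Z[x]$ of degree less than $D$ such that
\[ Q_{m,i}\equiv0\pmod{R_m^{s_m-i}}\qquad(1\le m\le N,\ 0\le i<s_m). \]
Let $\|Q\|$ be the largest absolute value among the coefficients of $Q$ and of the polynomials $(A^{e_m}/R_m)^{s_m-i}Q_{m,i}$, for the same $m$ and $i$.

We show that $\Lambda$ has a short vector. If $P_m=\prod_j(x-\theta_j)$, then by Newton's interpolation formula the remainder of $x^n$ is
\[ \sum_{j<e_m}H_{n-j}(\theta_1,\dots,\theta_{j+1})\,(x-\theta_1)\cdots(x-\theta_j), \]
where the complete symmetric polynomial $H_{n-j}$ has $\binom nj$ terms. The coefficients of this remainder therefore have absolute value at most $\sum_j\binom nj\rho^{n-j}(1+\rho)^j=(2\rho+1)^n$.

Let $B=16A^{s+5e}$, and consider the $(B+1)^D$ polynomials $Q$ of degree less than $D$ with coefficients in $\{0,\dots,B\}$. Each coefficient of $Q_{m,i}$ has absolute value at most
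\[ B\sum_{n<D}\binom ni(2\rho+1)^{n-i}\le B':=(3\rho)^DB. \]
With $t=s_m-i$, cut $[-B',B']$ into $\lceil(A^{e_m}/R_m)^t\rceil$ equal intervals. For each coefficient of $Q_{m,i}$, record its interval and its residue modulo $R_m^t$. There are at most $2A^{e_mt}$ possibilities for this pair. The total number of records is at most
\[ 2^SA^{\sum_me_m^2s_m(s_m+1)/2}\le2^{4D}A^{N(s+2e)^2/2}\le B^D. \]
So two polynomials have the same record. Their difference is a nonzero element of $\Lambda$ of norm at most $2B'$.

The norm is the maximum of the absolute values of $D+S$ rational linear forms of polynomial bit length. Lattice reduction therefore finds, in polynomial time, a nonzero $Q\in\Lambda$ with $\|Q\|\le2^{O(D)}B'$. By (\ref{Abounds}),
\begin{equation}\label{Qsize}
\log\|Q\|\le(s+5e)\log M+O(Ns\log\rho).
\end{equation}
This $Q$ is the output.

\emph{Step 3: vanishing.} Let $\Psi=\prod_mP_m^{s_m}$, which has degree $S$. Let $\alpha$ be a root of $f$ with $Q(\alpha)\ne0$. Since no $R_m$ vanishes, $\xi=Q(\alpha)/\Psi(\alpha)$ is defined. We claim that
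\begin{equation}\label{local}
\log|\xi|_v+(S-D)\log^+|\alpha|_v\le
\begin{cases}S\log(1/\delta_\ell),&v\mid\ell,\\ \log\|Q\|+O(S\log\rho),&v\mid\infty.\end{cases}
\end{equation}
If $v$ is finite and $|\alpha|_v>1$, this follows from $|\Psi(\alpha)|_v=|\alpha|_v^S$ and $|Q(\alpha)|_v\le|\alpha|_v^D$. If $v$ is infinite and $|\alpha|_v>2\rho$, it follows from $|\Psi(\alpha)|_v\ge(|\alpha|_v/2)^S$ and $|Q(\alpha)|_v\le D\|Q\|\,|\alpha|_v^D$.

In the remaining cases choose $\theta\in\Theta$ minimizing $\tau=|\alpha-\theta|_v$, say with $P_m(\theta)=0$, and expand
\[ Q(\alpha)=\sum_iQ^{[i]}(\theta)(\alpha-\theta)^i. \]

Suppose that $v\mid\ell$ and $|\alpha|_v\le1$. Every other $\theta'\in\Theta$ has $|\alpha-\theta'|_v\ge|\theta-\theta'|_v\ge\delta_\ell$, so $|\Psi(\alpha)|_v\ge\tau^{s_m}\delta_\ell^S$. Moreover
\[ |R_m|_v\le|f(\theta)|_v=|f(\theta)-f(\alpha)|_v\le\tau\le1. \]
Hence $|Q^{[i]}(\theta)|_v\le\tau^{s_m-i}$ for $i<s_m$, while $|Q^{[i]}(\theta)|_v\le1$ for all $i$. So $|Q(\alpha)|_v\le\tau^{s_m}$, as required.

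Suppose that $v\mid\infty$ and $|\alpha|_v\le2\rho$. Now $\tau\le3\rho$ and $|\Psi(\alpha)|_v\ge\tau^{s_m}(2\rho)^{-S}$. By (\ref{fupper}) and (\ref{Abounds}) we have $R_m/A^{e_m}\le\tau$. Hence $|Q^{[i]}(\theta)|_v\le\rho^e\|Q\|\tau^{s_m-i}$ for $i<s_m$, while $|Q^{[i]}(\theta)|_v\le(2\rho)^D\|Q\|$ for all $i$. So $|Q(\alpha)|_v\le\rho^{O(S)}\|Q\|\tau^{s_m}$, which completes the proof of (\ref{local}).

Sum (\ref{local}) with the weights $w_v$. The product formula and (\ref{Qsize}) give
\[ \frac{Ns}2\,h(\alpha)\le(S-D)h(\alpha)\le s\Bigl(1+\frac1{20N}\Bigr)\log M+O(Ns\log\rho). \]
Thus $(N-\frac1{20})h(\alpha)\le2\log M+O(N\log\rho)$. For large $C_0$, this shows that $\alpha$ does not satisfy (\ref{threshold}).
\end{proof}

Let $\Phi_m$ be the $m$-th cyclotomic polynomial, and let $\psi_m$ be the minimal polynomial of $2\cos(2\pi/m)$.

\begin{corollary}\label{list}
There is an absolute constant $C_2$ with the following property. Take $P_m=\Phi_m$ for all $m$, or $P_m=\psi_m$ for all $m$. Let $g\in\Z[x]$ be primitive of degree at most $n$, where $n\ge1$, and suppose that the numbers $|\Res(g,P_m)|$, $m\le2n+1$, are nonzero. From them one can compute in polynomial time a nonzero $Q\in\Z[x]$ of degree $O(n^3)$. It vanishes at every root of $g$ of maximal height, provided that this height is at least $C_2n\log2n$.
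\end{corollary}

\begin{proof}
Let $N=2n+1$. Because
\[ (\zeta+1/\zeta)-(\zeta'+1/\zeta')=\zeta^{-1}(1-\zeta\zeta')(1-\zeta/\zeta'), \]
in either family a difference of distinct roots is a root of unity times at most two factors $1-\eta$. Here $\eta\ne1$ has order dividing $mm'$ for some $m,m'\le N$. We have $|1-\eta|\ge4/N^2$. Also $|1-\eta|_\ell\ge\ell^{-1/(\ell-1)}$, with $|1-\eta|_\ell=1$ for $\ell>N$. Since $\sum_{\ell\le N}\log\ell/(\ell-1)\ll\log N$, both families are $N^c$-separated for an absolute integer $c$.

By (\ref{gauss}), a root $\alpha$ of maximal height has $nh(\alpha)\ge\log M(g)$. Therefore (\ref{threshold}) holds as soon as $h(\alpha)/2\ge cC_0N\log N$.
\end{proof}

\section{Common Divisors and Multiplicities}

For nonzero algebraic numbers $y,z$, put
\[ \nu(y)=\sum_{v\nmid\infty}w_v\lambda_v(y),\qquad
G(y,z)=\sum_{v\nmid\infty}w_v\min\{\lambda_v(y),\lambda_v(z)\}. \]
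For rational integers these are $\log|y|$ and $\log\gcd(y,z)$. In general $G$ is the finite part of the generalized gcd of \cite{Sil}, and $\nu(y)\le h(y)$.

We need three elementary facts. First, the identity $p/(y^p-1)=\sum_{\zeta^p=1}\zeta/(y-\zeta)$ gives
\begin{equation}\label{near}
\min_{\zeta^p=1}|y-\zeta|_v\le
\begin{cases}|y^p-1|_v,&v\mid\infty,\\ |y^p-1|_v/|p|_v,&v\nmid\infty.\end{cases}
\end{equation}
Second, if $v$ is finite and $|y|_v=1$, then the integers $n$ for which $|y^n-1|_v$ is at most a given bound form a group. Hence
\begin{equation}\label{coprime}
\min\{\lambda_v(y^a-1),\lambda_v(y^b-1)\}=\lambda_v(y-1)\qquad\text{if }\gcd(a,b)=1.
\end{equation}
Third, $\varphi(n)\ge\sqrt{n/2}$, so a root of unity of degree at most $d^2$ has order at most $2d^4$.

In the next three results, $d\ge2$ and $T\ge4d^4$. The numbers $\alpha$ and $\beta$ are nonzero, have degree at most $d$ and height at most $H$, and are not roots of unity. By (\ref{dob}), $d^2H\gg1$.

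\begin{lemma}\label{size}
We have $\sum_{p\in\PP_T}|\nu(\alpha^p-1)-p\,h(\alpha)|\ll d^2HT\log T$.
\end{lemma}

\begin{proof}
Put $\Delta_p=\sum_{v\mid\infty}w_v\lambda_v(\alpha^p-1)$. Then
\[ \nu(\alpha^p-1)+\Delta_p=h(\alpha^p-1)=p\,h(\alpha)+O(1). \]
Call $p$ exceptional if some complex conjugate of $\alpha$ lies within $T^{-2}$ of a primitive $p$-th root of unity. Distinct roots of unity of order at most $T$ are at least $4/T^2$ apart, so at most $d$ primes are exceptional. Each of them has $\Delta_p\le TH+\log2$. For the other primes, (\ref{near}) gives $|\alpha^p-1|_v\ge\min(T^{-2},|\alpha-1|_v)$ at each infinite place, so $\Delta_p\le2\log T+H+\log2$. Summing over $p$ proves the lemma.
\end{proof}

If $\alpha$ and $\beta$ are multiplicatively dependent, there are unique coprime integers $a\ne0$ and $b\ge1$ such that $\epsilon=\beta^b/\alpha^a$ is a root of unity. In this case put
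\begin{equation}\label{cj}
c_j(\alpha,\beta)=\frac{h(\alpha)}b\,\#\{\zeta:\zeta\text{ has order }j,\ \zeta^b=\epsilon\}.
\end{equation}
If they are independent, put $c_j(\alpha,\beta)=0$.

\begin{proposition}\label{gcd}
For integers $j\ge1$ and $1\le e\le d$,
\[ \sum_{p\in\PP_T}\bigl|G\bigl(\alpha^p-1,\Phi_j(\beta^p)^e\bigr)-p\,c_j(\alpha,\beta)\bigr|\ll d^4jHT^{3/2}. \]
\end{proposition}

\begin{proof}
\emph{The independent case.} We use the pigeonhole argument familiar from the study of multiplicative orders modulo primes, as in \cite{Mat}. Put $\gamma=\beta^j$. Since $\lambda_v(\Phi_j(\beta^p))\le\lambda_v(\gamma^p-1)$ at finite places, it suffices to prove
\begin{equation}\label{indep}
\sum_{p\in\PP_T}G(\alpha^p-1,\gamma^p-1)\ll jHT^{3/2}+T.
\end{equation}
Only finite places with $|\alpha|_v=|\gamma|_v=1$ contribute. Fix one, and let
\[ g_n=\min\{\lambda_v(\alpha^n-1),\lambda_v(\gamma^n-1)\}. \]
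By (\ref{coprime}), $g_p=g_1$ for all primes $p$ with at most one exception.

For any $p\in\PP_T$, (\ref{near}) gives $p$-th roots of unity $\zeta,\zeta'$ such that $\lambda_v(\alpha-\zeta)$ and $\lambda_v(\gamma-\zeta')$ are at least $g_p-\lambda_v(p)$. There are more than $p$ pairs of integers in $[0,\sqrt T]^2$. Hence $\zeta^m\zeta'^n=1$ for some $(m,n)\ne(0,0)$ with $|m|,|n|\le\sqrt T$, and then $\lambda_v(\alpha^m\gamma^n-1)\ge g_p-\lambda_v(p)$. Applying this to the exceptional prime, we get
\[ \sum_{p\in\PP_T}g_p\le Tg_1+\sum_{p\in\PP_T}\lambda_v(p)+\sum_{\substack{|m|,|n|\le\sqrt T\\(m,n)\ne(0,0)}}\lambda_v(\alpha^m\gamma^n-1). \]
The last sum has at most $9T$ terms. Each number $\alpha^m\gamma^n-1$ in it is nonzero, with height at most $2jH\sqrt T+\log2$. Summing over $v$, and using $\nu(\alpha-1)\le H+\log2$ and $\sum_{p\le T}\log p\ll T$, gives (\ref{indep}).

\emph{The dependent case.} Choose $z$ with $z^b=\alpha$. Then $\beta=\omega z^a$ with $\omega^b=\epsilon$. If $aa'+bb'=1$, then $\omega^{a'}z=\beta^{a'}\alpha^{b'}$ has degree at most $d^2$. So (\ref{dob}) gives $h(z)\gg d^{-3}$, and
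\begin{equation}\label{bbound}
b=h(\alpha)/h(z)\ll d^3H.
\end{equation}
Fix $p\in\PP_T$ and put $u=z^p$. Let $Z$ be the set of $\eta$ such that $\eta^b=1$ and $\omega^p\eta^a$ has order $j$. As $\eta$ runs through the $b$-th roots of unity, $\omega^p\eta^a$ runs once through the $b$-th roots of $\epsilon^p$. The order of $\epsilon$ is at most $2d^4<p$, so $\epsilon^p$ is conjugate to $\epsilon$. Therefore $|Z|\,h(u)=p\,c_j(\alpha,\beta)$.

We claim that
\begin{equation}\label{sandwich}
0\le G\bigl(\alpha^p-1,\Phi_j(\beta^p)^e\bigr)-\sum_{\eta\in Z}\nu(u-\eta)\le e\varphi(j)\log2b.
\end{equation}
Only finite places with $|u|_v=1$ contribute. At such a place put
\[ Y=\lambda_v(u^b-1)=\sum_{\eta^b=1}\lambda_v(u-\eta),\qquad X_\zeta=\lambda_v(u^a-\zeta/\omega^p), \]
where $\zeta$ ranges over the roots of unity of order $j$. The local term of $G$ is $\min(Y,e\sum_\zeta X_\zeta)$. For $\zeta=\omega^p\eta^a$ with $\eta\in Z$ we have $X_\zeta\ge\lambda_v(u-\eta)$, which proves the lower bound.

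For the upper bound, the local term is at most $\sum_\zeta\min(Y,eX_\zeta)$. If $(\zeta/\omega^p)^b\ne1$, then comparison with $u^{ab}$ gives
\[ \min(Y,X_\zeta)\le\lambda_v\bigl((\zeta/\omega^p)^b-1\bigr). \]
Such a $\zeta$ contributes at most $e\log2$ after summing over $v$. Otherwise $\zeta=\omega^p\eta^a$ for a unique $\eta\in Z$. Put $t=\lambda_v(u-\eta)$. Then $\min(Y,X_\zeta)=t$, by (\ref{coprime}) applied to $u/\eta$. If $t\le\lambda_v(b)$, then $\min(Y,eX_\zeta)\le e\lambda_v(b)$. If $t>\lambda_v(b)$, then $|\sum_{0\le i<b}(u/\eta)^i|_v=|b|_v$, so $Y=t+\lambda_v(b)$. In both cases $\min(Y,eX_\zeta)\le t+e\lambda_v(b)$. Summing over $v$ and $\zeta$ proves (\ref{sandwich}).

Finally, the $b$ numbers $\nu(u-\eta)$ are each at most $h(u)+\log2$, and their sum is $\nu(\alpha^p-1)$. Hence
\[ \sum_{\eta^b=1}|\nu(u-\eta)-h(u)|\le p\,h(\alpha)-\nu(\alpha^p-1)+2b\log2. \]
Combine this with (\ref{sandwich}), sum over $p$, and apply Lemma~\ref{size} and (\ref{bbound}).
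\end{proof}

Let $\tr y$ be the average of the conjugates of an algebraic number $y$. This function is additive, and a root of unity of order $j$ has $\tr\zeta=\mu(j)/\varphi(j)$.

\begin{lemma}\label{trace}
We have $\sum_jc_j(\alpha,\beta)\le h(\alpha)$. If $\beta=\epsilon\alpha^a$ for a root of unity $\epsilon$ and an integer $a$, then
\[ \sum_{j\ge1}\frac{\mu(j)}{\varphi(j)}\,c_j(\alpha,\beta)=h(\alpha)\tr\epsilon . \]
In all other cases this sum is zero.
\end{lemma}

\begin{proof}
Only the dependent case needs proof, and there the first assertion is clear from (\ref{cj}). The displayed sum equals $b^{-1}h(\alpha)\tr\bigl(\sum_{\zeta^b=\epsilon}\zeta\bigr)$. The $b$-th roots of $\epsilon$ sum to zero unless $b=1$.
\end{proof}

Lemma~\ref{trace} removes every root $\alpha$ of $f$ except those for which $\beta=\omega\alpha^t$, with $\omega$ a root of unity and $t\in\Z$. In the next proof, an average over $n$ removes those with $\omega\ne1$, and a M\"obius sum over $k$ removes those with $|t|>1$. Both can be done within the range $kn\le L$, which is why almost linearly many resultants suffice.

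\begin{proof}[Proof of Theorem~\ref{test}]
Write $h=h(\beta)$. With $k,n,j$ ranging over positive integers, define
\begin{align*}
E_p&=\frac1{pLh}\sum_{kn\le L}\ \sum_{j\le L^6}\frac{\mu(k)\mu(j)}{n\,\varphi(j)}\,G\bigl(r_{pkn},\Phi_j(\beta^{pn})^d\bigr),\\
E&=\frac1{Lh}\sum_{kn\le L}\ \sum_{j\le L^6}\frac{\mu(k)\mu(j)}{n\,\varphi(j)}\sum_ic_j(\alpha_i^{kn},\beta^n).
\end{align*}
The algorithm approximates $E_p$ and rounds it to the nearest integer. We show that $|E_p-n_\beta|\le1/4$ for all but $d^{O(1)}\sqrt T$ primes. For the primes where this holds, it is enough to know $h$ with relative error $1/(100d)$ and each $G$ with absolute error $d^{-O(1)}$. Lemma~\ref{compute} provides these in polynomial time.

For $y\ge0$ and at most $d$ numbers $x_i\ge0$, we have
\[ \sum_i\min(x_i,y)\le\min\Bigl(\sum_ix_i,\,dy\Bigr)\le\sum_i\min(x_i,dy). \]
By (\ref{gauss}), the number $G(r_{pkn},\Phi_j(\beta^{pn})^d)$ therefore lies between the values of $\sum_iG(\alpha_i^{pkn}-1,\Phi_j(\beta^{pn})^e)$ at $e=1$ and at $e=d$. Apply Proposition~\ref{gcd} to each pair $(\alpha_i^{kn},\beta^n)$, with $H=2Lh$. Since $p>T/2$, we obtain
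\[ \sum_{p\in\PP_T}|E_p-E|\le d^{O(1)}\sqrt T. \]
So $|E_p-E|\le1/8$ for all but $d^{O(1)}\sqrt T$ primes. It remains to prove that $|E-n_\beta|\le1/8$.

By Lemma~\ref{trace}, extending the sum in $E$ to all $j$ changes it by at most
\[ \frac d{Lh}\sum_{kn\le L}\frac{2knh}n\cdot\frac{\sqrt2}{L^3}\le\frac{3d}{L^2}. \]
After this extension, the same lemma shows that a root $\alpha$ contributes nothing unless $\beta=\omega\alpha^t$, with $\omega$ a root of unity and $t$ a nonzero integer. In that case only the terms with $k\mid t$ survive. As $h(\alpha^{kn})=knh/|t|$, the contribution is
\[ W=\frac1{L|t|}\sum_{k\mid t}\mu(k)\,k\sum_{n\le L/k}\tr\omega^n. \]
If $|t|\ge L^2$, then trivially $|W|\le L/|t|\le1/L$.

Suppose that $|t|<L^2$, and let $w\le2d^4$ be the order of $\omega$. The formula for Ramanujan sums gives $\varphi(w)\tr\omega^n=\sum_{m\mid\gcd(w,n)}m\,\mu(w/m)$. Thus for every real $X>0$,
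\[ \sum_{n\le X}\tr\omega^n=\frac1{\varphi(w)}\sum_{m\mid w}m\,\mu(w/m)\Bigl\lfloor\frac Xm\Bigr\rfloor
=X\cdot\mathbf 1_{w=1}+O\Bigl(\frac{\sigma(w)}{\varphi(w)}\Bigr), \]
where $\sigma$ is the sum of divisors. Since $\sum_{k\mid t}\mu(k)=\mathbf 1_{|t|=1}$, it follows that
\[ W=\mathbf 1_{w=1}\mathbf 1_{|t|=1}+O\Bigl(\frac1L\cdot\frac{\sigma(|t|)}{|t|}\cdot\frac{\sigma(w)}{\varphi(w)}\Bigr). \]
The main term is $1$ exactly when $\alpha=\beta^{\pm1}$. The ratios $\sigma(m)/m$ and $m/\varphi(m)$ are $O(\log\log(m+2))$. Summing over the roots, we conclude that
\[ |E-n_\beta|\ll d(\log\log L)^3/L. \]
Hence $|E-n_\beta|\le1/8$ when $C_1$ is large.
\end{proof}

\section{Cyclic Resultants}

We now combine the two tools. As in Kedlaya's algorithm \cite{Ked}, we pass from $f$ to $f_k$ when the roots are too small, here in the sense of height. M\"obius inversion supplies the input to Corollary~\ref{list}:
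\begin{equation}\label{mobius}
|\Res(f_k,\Phi_m)|=\prod_{n\mid m}|r_{kn}(f)|^{\mu(m/n)}.
\end{equation}
The next lemma reduces the problem to primitive integer polynomials.

\begin{lemma}\label{content}
Let $f=cg$ be cyclotomic-free of degree at most $d$, where $c\in\Q$ is positive and $g\in\Z[x]$ is primitive. Then $c$ can be computed in polynomial time from $|r_1(f)|$ and the numbers $|r_q(f)|$, where $q$ ranges over the first $d+1$ primes.
\end{lemma}

\begin{proof}
Put $R_q=|r_q(f)/r_1(f)|=c^{q-1}|\Res(g,\Phi_q)|$. Any two of these $\Phi_q$ generate the unit ideal of $\Z[x]$. Modulo a prime $\ell$, the nonzero polynomial $g$ thus shares a root with at most $d$ of them. Hence $\ord_\ell c=\min_q(\ord_\ell R_q)/(q-1)$.

Write $R_q=\prod_tb_t^{e_{qt}}$, with pairwise coprime integers $b_t>1$ and exponents $e_{qt}\in\Z$. Then $c=\prod_tb_t^{\min_qe_{qt}/(q-1)}$. Each factor is rational, and it is found by extracting a root.
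\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=C_3d^3$. By (\ref{dob}) we can choose the integer $C_3$ so that $h(\alpha^k)\ge C_2d\log2d$ for every nonzero $\alpha$ of degree at most $d$ that is not a root of unity. Let $T=d^{C_4}$, with $C_4$ a large integer. For $p\in\PP_T$, let $I_p$ consist of $1$, the first $d+1$ primes, and the two progressions
\[ k,2k,\dots,(2d+1)k\qquad\text{and}\qquad p,2p,\dots,Lp. \]
We describe a deterministic procedure that reads $|r_m|$ for $m\in I_p$.

Compute $c$ by Lemma~\ref{content}, and divide each $|r_m|$ by $c^m$. Powers of $x$ affect neither $|r_m|$ nor $f(x)f(1/x)$. So we may now assume that $f$ is primitive with $f(0)\ne0$. Repeat the following round.

\begin{enumerate}
\item Apply Corollary~\ref{list} to $f_k$ with $n=d$, using (\ref{mobius}), and factor $Q(x^k)$. The \emph{candidates} are its primitive irreducible factors of degree between $1$ and $d$, taken up to sign, other than $x$ and the cyclotomic polynomials. The latter are recognized because they divide $x^m-1$ for some $m\le2d^2$.
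\item Approximate the height of a root of each candidate with relative error at most $1/10$, by Lemma~\ref{compute}. Sort the candidates in decreasing order of these approximations.
\item In this order, apply Theorem~\ref{test} to a root $\beta$ of each candidate $u$, until one has $n_\beta>0$. If none does, stop. Otherwise record $u$, and divide each $|r_m|$ by $|r_m(u)|$.
\end{enumerate}
The output is $c^2\prod u(x)u(1/x)$, the product being over the recorded polynomials.

Consider first the ideal run, in which every test returns the true value of $n_\beta$. Suppose that $f$ is nonconstant at the start of a round, and let $\alpha$ be a root of maximal height. By Corollary~\ref{list} and the choice of $k$, its minimal polynomial is a candidate. So step (3) succeeds no later than at this candidate. Every $\beta$ that is tested has $h(\beta)\ge\frac9{11}h(\alpha)$, and thus satisfies the hypothesis of Theorem~\ref{test}.

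If $u$ is recorded, then $u$ or $u^*$ divides $f$. These two polynomials have the same numbers $|r_m|$ and the same product $u(x)u(1/x)$. The new data are therefore those of a primitive polynomial of smaller degree. Once $f$ is constant, every test returns $0$. So the ideal run ends with the correct output after at most $d+1$ rounds.

The ideal run does not depend on $p$, because steps (1) and (2) do not involve $p$. It makes $d^{O(1)}$ tests, since $Q(x^k)$ has degree $O(kd^3)$. By Theorem~\ref{test}, the actual run agrees with it for all but $d^{O(1)}\sqrt T$ primes $p\in\PP_T$, where the exponent does not depend on $C_4$. Since $|\PP_T|\gg T/\log T$, these primes form a fraction at most $1/(2d)$ of $\PP_T$ when $C_4$ is large. We abandon any run in which a division is not exact or more than $d+1$ rounds are needed. Every run then takes polynomial time.

For part (1), choose $p\in\PP_T$ at random and take $I=I_p$. For part (2), run the procedure for every $p\in\PP_T$ and return the majority answer.
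\end{proof}

Irreducible polynomials of the same degree can be told apart by a single resultant.

\begin{lemma}\label{separate}
Let $f,g\in\Z[x]$ be irreducible and cyclotomic-free of the same degree $d\ge2$, with $g\ne\pm f,\pm f^*$. For $T\ge4d^4$, the set $\PP'$ of primes $p\in\PP_T$ with $|r_p(f)|=|r_p(g)|$ has $O(d^5\sqrt T)$ elements.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of $f$, and let $\beta_1,\dots,\beta_d$ be the roots of $g$. Put $h=h(\alpha)$ and $h'=h(\beta_i)$. By symmetry we may assume that $h\ge h'$. By (\ref{gauss}) and Galois invariance, $\log|r_p(f)|=d\,\nu(\alpha^p-1)$, and similarly for $g$. So Lemma~\ref{size} gives
\[ |\PP'|\,(h-h')\ll d^2h\log T. \]
This finishes the proof if $h-h'\ge h/(2d)$.

Otherwise we claim that $c_1(\alpha,\beta_i)\le h/(2d)$ for every $i$. If $\alpha$ and $\beta_i$ are dependent, then in (\ref{cj}) we have $1-1/(2d)<|a|/b\le1$. Either $b>2d$, and then $c_1\le h/b$, or $|a|=b=1$. In the second case $\epsilon\ne1$, because $\beta_i\ne\alpha^{\pm1}$, and so $c_1=0$. This proves the claim.

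For $p\in\PP'$ and finite $v$, (\ref{gauss}) gives $\lambda_v(\alpha^p-1)\le\sum_i\lambda_v(\beta_i^p-1)$. Hence $\nu(\alpha^p-1)\le\sum_iG(\alpha^p-1,\beta_i^p-1)$. Summing over $\PP'$, and using Lemma~\ref{size} and Proposition~\ref{gcd}, we get
\[ h\sum_{p\in\PP'}p\le\frac h2\sum_{p\in\PP'}p+O(d^5hT^{3/2}). \]
Since each $p$ exceeds $T/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
Since $M(f)>1$, the irreducible polynomial $f$ is cyclotomic-free. Every root of $f_k$ has height $k\log M(f)/d\ge Cd\log d$. For large $C$, Corollary~\ref{list} with $n=d$ and (\ref{mobius}) give a polynomial $Q$ of degree $O(d^3)$ such that $f$ divides $Q(x^k)$.

Now let $f$ be reciprocal. Its roots come in pairs $\alpha,1/\alpha$, so $d=2n$ and $f_k(x)=x^ng(x+1/x)$ for a primitive $g\in\Z[x]$ of degree $n$. The roots $\alpha^k+\alpha^{-k}$ of $g$ are conjugate. Their common height is at least $2h(\alpha^k)-\log2$, because
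\[ \max(|y|_v,|1/y|_v)\le2\max(1,|y+1/y|_v) \]
at every place, and the factor $2$ can be omitted at finite places. The number $|\Res(f_k,\Phi_m)|$ equals $|\Res(g,\psi_m)|$ for $m\le2$, and equals its square for $m\ge3$. So Corollary~\ref{list} applies to $g$, using $2n+1=d+1$ resultants. It gives $Q$ such that $f$ divides $x^{k\deg Q}Q(x^k+x^{-k})$.

In both cases we have a nonzero multiple of $f$ of degree $O(kd^3)$. The list consists of its irreducible cyclotomic-free factors of degree $d$ in $\Z[x]$, with both signs. There are $O(kd^2)$ of them. By Lemma~\ref{separate}, all but $O(k^2d^9\sqrt T)$ primes in $\PP_T$ distinguish every two members that are not related by sign and reversal. For $T=(kd)^C$ with $C$ large, some prime in $\PP_T$ does so, and we find it by trying each in turn.
\end{proof}

\section{Computations}

It remains to describe the two numerical subroutines. Neither requires factoring an integer or finding a ring of integers.

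\begin{lemma}\label{compute}
Let $\beta\ne0$ have primitive minimal polynomial $u\in\Z[x]$ of degree $n$, and suppose that $\beta$ is not a root of unity. Let $F=\Q(\beta)$.
\begin{enumerate}
\item The height $h(\beta)$ can be computed with relative error $\varepsilon$ in time polynomial in $1/\varepsilon$ and the bit length of $u$.
\item For an integer $R\ne0$ and a nonzero $\gamma\in F$, the number $\exp(nG(R,\gamma))$ is rational and can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest absolute value of a coefficient of $u_k$ is within a factor $2^n$ of $M(u_k)=\exp(knh(\beta))$. Computing $u_k$ as a resultant thus gives $h(\beta)$ with absolute error $O(1/k)$. By (\ref{dob}), some $k=O(n^2/\varepsilon)$ suffices for (1).

For (2), at each finite place we have
\[ \min\{\lambda_v(R),\lambda_v(\gamma)\}=\log\max(1,|\gamma|_v)-\log\max(|R|_v,|\gamma|_v). \]
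Let $\cont$ denote the positive rational content of a polynomial over $\Q$. Summing over $v$ and applying Gauss's lemma gives
\[ \exp(nG(R,\gamma))=\frac{\cont N_{F/\Q}(Rx+\gamma)}{\cont N_{F/\Q}(x+\gamma)}. \]
Both norms are determinants of $n\times n$ matrices whose entries are linear in $x$.
\end{proof}

We end with an example showing that the counts in Conjecture~\ref{conj} can fail without genericity, even over $\Z$. The cubics $y^3+4$ and $y^3+2y^2-4$ agree at $y=\pm2$ and take opposite values at $y=-1$ and $y=0$. Substituting $y=x+1/x$ and multiplying by $x^3$ gives the reciprocal polynomials
\[ x^6+3x^4+4x^3+3x^2+1\qquad\text{and}\qquad x^6+2x^5+3x^4+3x^2+2x+1. \]
They are cyclotomic-free, since each cubic is irreducible with a nonreal root. Both have
\[ (r_1,r_2,r_3,r_4)=(12,48,108,768). \]
The prime $5$ separates them, the values of $r_5$ being $12$ and $972$. We do not know whether the final, adaptively chosen resultant in Theorem~\ref{irred} is ever needed when $k=1$.

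\end{document}
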